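\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=2cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{A Simpler Algorithm for Maximum Matching\\ Parameterized by Vertex Integrity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bentert, Heeger, and Koana [ESA 2023] showed that a maximum matching can be found in randomized $O(k^{\omega-1}n)$ time, given a separator witnessing that the \emph{vertex integrity} is at most~$k$.
We give a short, self-contained proof of their theorem.
It rests on a splitting lemma: if a sum $P+Q$ of two skew-symmetric matrices is nonsingular, then a two-way recursion partitions the indices into a nonsingular principal submatrix of $P$ and one of $Q$ in matrix multiplication time.
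The proof calls no other matching algorithm, uses no Pfaffians, and is deterministic once the Tutte matrix has been sampled.

The same argument gives the bound $O(k^{\omega-1}n)$ for graphs given with a tree decomposition of width~$k$, and it removes a logarithmic factor from the known bound for feedback vertex number.
\end{abstract}

\section{Introduction}

The ``FPT in P'' program asks how much faster a polynomial-time problem becomes when some parameter of the input is small.
\textsc{Maximum Matching} is a standard test case.
On $n$-vertex graphs it can be solved in randomized $O(n^\omega)$ time~\cite{Harvey,MS04}, where $\omega$ is the exponent of matrix multiplication.
One would like an algorithm that never exceeds this bound and takes linear time when the parameter is constant.

Bentert, Heeger, and Koana~\cite{BHK} found such an algorithm for vertex integrity.
A \emph{$k$-separator} of a graph $G$ is a set $S$ of at most $k$ vertices such that no connected component of $G-S$ has more than $k-|S|$ vertices, and the \emph{vertex integrity} is the least $k$ for which one exists.
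Given a $k$-separator, their algorithm finds a maximum matching in randomized $O(k^{\omega-1}n)$ time.

Their proof has three stages.
The first tests for a perfect matching using Schur complements.
The second constructs one by running the edge-deletion subroutine of Harvey~\cite{Harvey}, which is based on the Sherman--Morrison--Woodbury formula, on intermediate matrices.
Two probabilistic lemmas on Pfaffians then show that the surviving entries form a matching that can be extended, and Harvey's full algorithm finds the extension.
The third stage reduces maximum matchings to perfect matchings.
In this work we replace all three stages by a single elementary argument.

\subparagraph*{Our approach.}
Call a set $X$ \emph{feasible} for a skew-symmetric matrix $M$ if the principal submatrix $M[X]$ is nonsingular.
Our main tool partitions a feasible set for $P+Q$ into a feasible set for $P$ and a feasible set for $Q$.
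It works for arbitrary entries, so we never have to track which entries are still random.

We use the tool twice.
First, we write the Tutte matrix as a sum of $O(n/k)$ matrices of order $O(k)$.
We add them up one at a time, keeping the running sum small by Gaussian elimination, and then undo the additions by splitting.
This yields disjoint feasible sets, one for each summand, whose sizes add up to the rank.
Second, we keep splitting each of these sets until only pairs remain.
The pairs are the matching.

\subparagraph*{Main results.}
We reprove the matching theorem of~\cite{BHK} with the same hypotheses and running time (Theorem~\ref{thm:vi}).
Their results on girth, induced subgraphs, and shortest paths have separate proofs and are not treated here.
Beyond matrix multiplication, inversion, and row bases, the only result that our proof cites is the Schwartz--Zippel lemma.

The proof also works on a tree decomposition (Theorem~\ref{thm:tw}).
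For \textsc{Maximum Matching}, this answers the question in~\cite{BHK} of whether fast matrix multiplication helps for tree-depth or treewidth.
It also improves their $O(k^{\omega-1}n\log(n/k))$ bound for feedback vertex number $k$ to $O(k^{\omega-1}n)$ (Corollary~\ref{cor:fvs}).

\subparagraph*{Previous work on algebraic matching algorithms.}
The link between matchings and skew-symmetric matrices is due to Tutte~\cite{Tutte} and Lov\'asz~\cite{Lovasz}.
From~\cite{BHK} we keep the grouping of components and the plan of a forward pass with Schur complements followed by a backward pass.

The existence of the partition in our splitting lemma follows from the classical formula for the Pfaffian of a sum (see~\cite{Murota}).
Finding it is an instance of linear delta-matroid partition, which Koana and Wahlstr\"om~\cite{KW} solve in randomized $O(n^\omega)$ time over large fields by Harvey's method.
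Our deterministic proof combines three known ideas: vertex splitting~\cite{Wilson,MS06}, reading a usable edge off the inverse~\cite{RV}, and updating the inverse by Schur complements in batches~\cite{MS04}.
The recursion on unions of parts in Lemma~\ref{lem:pairs} follows Harvey~\cite{Harvey}, but our recursive calls receive disjoint sets and do not interact.

For treewidth $k$, Fomin et al.~\cite{Fomin} construct a maximum matching with $O(k^4n\log n)$ field operations, and for tree-depth $k$, Iwata et al.~\cite{IOO} need $O(km)$ time on graphs with $m$ edges.
F\"urer et al.~\cite{FHT} compute the rank of a matrix of treewidth $k$ in $O(k^2n)$ time, and Solomonik~\cite{Solomonik} computes an implicit LDL factorization in $O(k^{\omega-1}n)$ time.
Our forward pass is an elimination of this kind, and it gives only the size of a maximum matching.
We know of no earlier algorithm that constructs the matching in $O(k^{\omega-1}n)$ time for treewidth~$k$.

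Recent preprints solve the unparameterized problem in $n^{2+o(1)}$ time~\cite{LLZ} and in $(n+m)^{1+o(1)}$ time~\cite{OpenAI}.
The latter bound is better than $O(k^{\omega-1}n)$ when $k\ge n^{\varepsilon}$, but because of its $n^{o(1)}$ overhead it does not imply that bound for small $k$.
We use neither result.

\section{Preliminaries}

Throughout, $G=(V,E)$ is an undirected graph with $n$ vertices, and $1\le k\le n$.
We write $\one_X$ for the integer-valued indicator vector of a set $X$.
Parts of a partition may be empty.

\subparagraph*{Decomposition.}
Let $S$ be a $k$-separator.
As in~\cite{BHK}, collect the components of $G-S$ into groups, closing a group as soon as it has at least $k$ vertices.
This partitions $V\setminus S$ into sets $T_1,\dots,T_\nu$ with $1\le\nu\le n/k+1$ and $|T_i|<2k$ such that no edge joins two different sets.
It takes $O(kn)$ time, since $G$ has $O(kn)$ edges.

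\subparagraph*{Basic matrix operations.}
As in~\cite{BHK}, we work over a field $\F$ of size polynomial in $n$, say $|\F|\ge 4n$, and charge constant time for a field operation.
Let $\omega>2$ be a constant such that $r\times r$ matrices over $\F$ can be multiplied in $O(r^\omega)$ time.
For a matrix with at most $r$ rows and columns, a row basis and the inverse (if it exists) can then be computed deterministically in $O(r^\omega)$ time~\cite{BH,IMH}.

\subparagraph*{Matrices and matchings.}
The submatrix of $M$ with rows $X$ and columns $Y$ is $M[X,Y]$, and $M[X]=M[X,X]$.
A matrix $M$ is \emph{skew-symmetric} if $M^T=-M$ and its diagonal is zero, or equivalently, if $y^TMy=0$ for all vectors $y$.
Matrices with different index sets are padded with zeros when we add them or take submatrices.
A set $X$ is \emph{feasible} for $M$ if $M[X]$ is nonsingular.
The empty set is always feasible, and a feasible set lies within the index set of $M$.
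If $W$ is feasible and $\overline W$ is the set of the other indices, then the \emph{Schur complement} is
\[
 M/W=M[\overline W]-M[\overline W,W]\,M[W]^{-1}M[W,\overline W].
\]
The second form of the definition of skew-symmetry shows that inverses and Schur complements of skew-symmetric matrices are skew-symmetric.
We need three textbook facts.

\begin{lemma}\label{lem:facts}
Let $M$ be skew-symmetric.
\begin{enumerate}
\item[(a)] If the rows indexed by $J$ span all rows, then $\rank M[J]=\rank M$. In particular, every row basis is feasible.
\item[(b)] If $W$ is feasible and $X\subseteq\overline W$, then $\rank M[W\cup X]=|W|+\rank\,(M/W)[X]$. In particular, if $X$ is feasible for $M/W$, then $W\cup X$ is feasible for $M$.
\item[(c)] If $M$ is nonsingular and $W$ is feasible for $M^{-1}$, then $\overline W$ is feasible for $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Deleting the rows outside $J$ preserves the rank. By skew-symmetry the columns in $J$ span all columns, so the other columns can be deleted too.
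(b) This is block Gaussian elimination.
(c) Let $y$ be a vector that vanishes on $W$ such that $z=My$ vanishes on $\overline W$. Restricting $y=M^{-1}z$ to $W$ gives $0=M^{-1}[W]\,z_W$. Hence $z=0$ and $y=0$.
\end{proof}

Choose $a_e\in\F$ independently and uniformly for each edge $e$.
The \emph{random Tutte matrix} $A$ is the skew-symmetric matrix indexed by $V$ with $A[u,v]=-A[v,u]=a_{uv}$ for each edge $uv$ (in some fixed orientation) and zeros elsewhere.
We need only the easy half of Lov\'asz's rank formula~\cite{Lovasz}.

\begin{lemma}\label{lem:tutte}
If $G$ has a matching with $\mu$ edges, then $\rank A\ge2\mu$ with probability at least $1-n/|\F|$.
\end{lemma}

\begin{proof}
Let $X$ be the set of matched vertices.
As a polynomial in the $a_e$, $\det A[X]$ has degree at most $n$.
It is nonzero, because it equals $1$ when $a_e=1$ on the matching and $a_e=0$ elsewhere.
By the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}, such a polynomial vanishes at a uniformly random point with probability at most $n/|\F|$.
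\end{proof}

\section{Matching}

This section proves two theorems, the first of which is~\cite[Theorem~2]{BHK}.

\begin{theorem}\label{thm:vi}
There is a randomized $O(k^{\omega-1}n)$-time algorithm that takes a graph with a $k$-separator and returns a maximum matching.
\end{theorem}

\begin{theorem}\label{thm:tw}
The same bound holds if the graph comes with a tree decomposition that has width at most $k$ and $O(n)$ nodes.
\end{theorem}

Both algorithms sample $A$ and then deterministically find a matching with $\frac12\rank A$ edges.
By Lemma~\ref{lem:tutte}, this matching is maximum with probability at least $1-n/|\F|$.

\paragraph*{Organization.}
Section~\ref{ss:split} proves the splitting lemma, and Section~\ref{ss:pm} uses it to turn a feasible set into a matching.
Section~\ref{ss:mm} completes the proof of Theorem~\ref{thm:vi}.
Section~\ref{ss:tw} adapts that proof to Theorem~\ref{thm:tw}.

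\subsection{Splitting a feasible set}\label{ss:split}

The idea is to replace each index $v$ by a path $v_1v_3v_2$, where $v_1$ inherits the entries of $P$ and $v_2$ those of $Q$.
We match $v_3$ to one of its two neighbors, and the neighbor left over decides where $v$ goes.

\begin{lemma}\label{lem:split}
Let $P$ and $Q$ be skew-symmetric, and let $X$ be feasible for $P+Q$.
In $O(|X|^\omega)$ time, we can partition $X$ into a feasible set for $P$ and a feasible set for $Q$.
\end{lemma}

\begin{proof}
We may assume that $P$ and $Q$ are indexed by $X\ne\emptyset$.
For $Z\subseteq X$, let $\widehat Z$ consist of three copies $v_1,v_2,v_3$ of each $v\in Z$.
Consider the skew-symmetric matrix indexed by $\widehat X$
\[
 H=\begin{bmatrix}P&0&-I\\0&Q&-I\\I&I&0\end{bmatrix},
\]
where the $j$-th block row and column correspond to the copies $v_j$.
A vector $(a,b,c)$ in its kernel satisfies $Pa=c=Qb$ and $b=-a$.
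Hence $(P+Q)a=0$, and so $a=b=c=0$.
Thus $H$ is nonsingular.

A \emph{selection} for $Z$ is a subset of $\widehat Z$ that contains $v_3$ and exactly one of $v_1,v_2$ for each $v\in Z$.
It suffices to find a selection $W$ for $X$ that is feasible for $H^{-1}$.
Indeed, $H[\widehat X\setminus W]$ is then nonsingular by Lemma~\ref{lem:facts}(c).
This matrix is block diagonal with blocks $P[Y]$ and $Q[X\setminus Y]$, where $Y=\{v\mid v_1\notin W\}$.

We find a feasible selection for every skew-symmetric matrix $N$ that is indexed by some $\widehat Z\ne\emptyset$ and has the following property:
\begin{equation}\label{eq:inv}
 \text{for each $v\in Z$, the rows $v_1$ and $v_2$ of $N$ add up to the unit vector at $v_3$.}
\end{equation}
The matrix $H^{-1}$ has this property, as row $v_3$ of the equation $HH^{-1}=I$ shows.

If $Z=\{v\}$, then $N[v_1,v_3]+N[v_2,v_3]=1$.
So $N[v_j,v_3]\ne0$ for some $j\in\{1,2\}$, and $\{v_j,v_3\}$ is feasible by skew-symmetry.
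Otherwise, divide $Z$ into halves $Z_1$ and $Z_2$.
The matrix $N[\widehat Z_1]$ satisfies~\eqref{eq:inv}, so a recursive call gives a feasible selection $W_1$ for $Z_1$.
Next compute
\[
 (N/W_1)[\widehat Z_2]=N[\widehat Z_2]-N[\widehat Z_2,W_1]\,N[W_1]^{-1}N[W_1,\widehat Z_2].
\]
For $v\in Z_2$, the rows $v_1$ and $v_2$ of $N[\widehat Z_2,W_1]$ add up to zero, because $v_3\notin W_1$.
Hence this matrix also satisfies~\eqref{eq:inv}, and a second recursive call gives a selection $W_2$ for $Z_2$ that is feasible for it.
By Lemma~\ref{lem:facts}(b), the selection $W_1\cup W_2$ is feasible for $N$.

For $r=|Z|$, the running time obeys $f(r)=f(\lceil r/2\rceil)+f(\lfloor r/2\rfloor)+O(r^\omega)$, so $f(r)=O(r^\omega)$.
\end{proof}

\subsection{Finding a perfect matching}\label{ss:pm}

Repeated splitting already gives an $O(n^\omega)$-time algorithm for perfect matchings in general graphs.

\begin{lemma}\label{lem:pairs}
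Let $X$ be feasible for a skew-symmetric matrix $M$.
In $O(|X|^\omega)$ time, we can partition $X$ into pairs $\{u,v\}$ with $M[u,v]\ne0$.
\end{lemma}

\begin{proof}
Let $r=|X|$.
If $r\le2$, then $X$ is empty or is itself such a pair.
Otherwise, divide $X$ as evenly as possible into three sets $Z_1,Z_2,Z_3$, each of which then has at least $r/5$ elements.
Every pair $\{u,v\}$ avoids some $Z_j$.
Assigning the entries $M[u,v]$ and $M[v,u]$ to the first such $j$, we write $M[X]=M_1+M_2+M_3$, where $M_j$ is skew-symmetric and indexed by $X\setminus Z_j$.
Two applications of Lemma~\ref{lem:split} partition $X$ into sets $X_1,X_2,X_3$ with $X_j$ feasible for $M_j$.
In particular $X_j\subseteq X\setminus Z_j$, so $|X_j|\le4r/5$.
Recurse on $X_j$ and $M_j$ for each $j$, and return all the pairs found.

The sets at depth $d$ of the recursion are disjoint and have size at most $(4/5)^dr$.
Together they cost $O\bigl(r\cdot((4/5)^dr)^{\omega-1}\bigr)$ time, and the sum over all $d$ is $O(r^\omega)$.
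\end{proof}

\subsection{Finding a maximum matching}\label{ss:mm}

The next lemma shrinks a matrix to at most twice the size of a given boundary $B$.
It makes no assumption on the rank, so graphs without a perfect matching need no separate treatment.

\begin{lemma}\label{lem:shrink}
Let $M$ be skew-symmetric and indexed by a disjoint union $B\cup D$.
In $O(|B\cup D|^\omega)$ time, we can compute disjoint sets $W,R\subseteq D$ with $|R|\le|B|$ and a skew-symmetric matrix $C$ indexed by $B\cup R$ such that
\begin{enumerate}
\item[(i)] if $X$ is feasible for $C$, then $X\cup W$ is feasible for $M$, and
\item[(ii)] $\rank(M+Q)=|W|+\rank(C+Q)$ for every skew-symmetric $Q$ with no index in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\subseteq D$ be a row basis of $M[D,B\cup D]$, and let $W\subseteq J$ be a row basis of $M[J]$.
By Lemma~\ref{lem:facts}(a), $W$ is feasible and $|W|=\rank M[J]=\rank M[D]$.
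Set $R=J\setminus W$ and $C=M[B\cup J]/W$.
Adding $|B|$ columns to $M[D]$ raises its rank by at most $|B|$, so $|J|\le|W|+|B|$, that is, $|R|\le|B|$.

Property (i) is Lemma~\ref{lem:facts}(b).
For (ii), note that $Q$ does not change the rows in $D$.
So the rows of $M+Q$ in $D\setminus J$ are spanned by those in $J$, and Lemma~\ref{lem:facts}(a) gives $\rank(M+Q)=\rank(M[B\cup J]+Q)$.
Since $Q$ has no index in $W$, we have $(M[B\cup J]+Q)/W=C+Q$.
Now apply Lemma~\ref{lem:facts}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vi}]
Write the random Tutte matrix as $A=A_1+\dots+A_\nu$, where $A_i$ is indexed by $S\cup T_i$ and holds the entries of the edges that meet $T_i$.
The edges inside $S$ go to $A_1$.

\emph{Forward pass.}
Let $C_0$ be the empty matrix and $R_0=\emptyset$.
For $i=1,\dots,\nu$, apply Lemma~\ref{lem:shrink} to the matrix $C_{i-1}+A_i$, which is indexed by $S\cup R_{i-1}\cup T_i$.
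Use the boundary $B=S$ if $i<\nu$, and $B=\emptyset$ if $i=\nu$.
Call the results $W_i$, $R_i$, and $C_i$.
Since $|R_{i-1}|\le k$, each matrix has at most $4k$ indices.

For $i<\nu$, the indices outside the boundary lie in $T_1\cup\dots\cup T_i$, so none of them is an index of $A_{i+1},\dots,A_\nu$.
This has two consequences.
First, a vertex of $W_i$ never occurs again, so the sets $W_i$ are pairwise disjoint.
Second, property (ii) applies with $Q=A_{i+1}+\dots+A_\nu$ (the empty matrix if $i=\nu$) and gives
\[
 \rank(C_{i-1}+A_i+\dots+A_\nu)=|W_i|+\rank(C_i+A_{i+1}+\dots+A_\nu).
\]
As $C_0$ and $C_\nu$ are empty, it follows that $\rank A=\sum_i|W_i|$.

\emph{Backward pass.}
Let $X_\nu=\emptyset$.
For $i=\nu,\dots,1$, we have a set $X_i$ that is feasible for $C_i$ and hence disjoint from $W_i$.
By property (i), $X_i\cup W_i$ is feasible for $C_{i-1}+A_i$.
Use Lemma~\ref{lem:split} to partition it into a set $X_{i-1}$ that is feasible for $C_{i-1}$ and a set $Y_i$ that is feasible for $A_i$.
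Then
\[
 \one_{X_i}+\one_{W_i}=\one_{X_{i-1}}+\one_{Y_i}.
\]
Summing over $i$ and using $X_0=X_\nu=\emptyset$, we get $\sum_i\one_{Y_i}=\sum_i\one_{W_i}$.
So the sets $Y_i$ are pairwise disjoint and have total size $\rank A$.

Finally, apply Lemma~\ref{lem:pairs} to $Y_i$ and $A_i$ for each $i$.
Nonzero entries of $A_i$ correspond to edges of $G$, so the pairs form a matching with $\frac12\rank A$ edges.
By Lemma~\ref{lem:tutte}, it is maximum with probability at least $1-n/|\F|$.
We used each of Lemmas~\ref{lem:split}, \ref{lem:pairs}, and~\ref{lem:shrink} exactly $\nu$ times on at most $4k$ indices, so the running time is $O(\nu k^\omega)=O(k^{\omega-1}n)$.
\end{proof}

\subsection{Parameterizing by treewidth}\label{ss:tw}

A \emph{tree decomposition} of $G$ is a tree with a bag $B_t\subseteq V$ at each node $t$ such that every edge lies in some bag and the bags containing any given vertex form a nonempty subtree.
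Its \emph{width} is $\max_t|B_t|-1$.
We first carry out a standard grouping of the bags.

\begin{lemma}\label{lem:group}
A tree decomposition of width at most $k$ with $O(n)$ nodes can be turned in $O(kn)$ time into a rooted one with $O(n/k)$ nodes, at most two children per node, and bags of size at most $3k$.
\end{lemma}

\begin{proof}
Root the tree.
By subdividing its edges, ensure that each non-root bag contains at most one vertex that its parent's bag does not.
This adds at most $n$ nodes, since each vertex has only one topmost bag.
Make the tree binary by replacing each node with $d>2$ children by a path of $d-1$ copies, which at most doubles the number of nodes.
Going bottom-up, cut off a subtree as soon as it has at least $k$ remaining nodes.
This gives $O(n/k)$ connected pieces with at most $2k-1$ nodes each.
Contract each piece to one node whose bag is the union of its bags.
Such a bag has at most $(k+1)+(2k-2)<3k$ vertices.
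Finally, make the tree binary again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Apply Lemma~\ref{lem:group}.
Assign each edge $uv$ to the lower of the topmost bag of $u$ and the topmost bag of $v$; this bag contains both vertices.
We obtain $A=\sum_tA_t$ with $A_t$ indexed by $B_t$.

Process the nodes bottom-up.
At a node $t$, apply Lemma~\ref{lem:shrink} to $M_t=A_t+\sum_cC_c$, where $c$ ranges over the children of $t$.
The boundary is the intersection of $B_t$ with the parent's bag, and it is empty at the root.
Call the results $W_t$, $R_t$, and $C_t$.
The matrix $M_t$ is indexed by $B_t\cup\bigcup_cR_c$, so it has at most $9k$ indices.
By induction, its indices outside the boundary occur only in bags of the subtree rooted at $t$.

Consider the formal sum that starts as $\sum_tA_t$ and in which processing $t$ replaces the summands of $M_t$ by $C_t$.
At that moment, every index of every other summand occurs in a bag outside the subtree rooted at $t$.
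So property (ii) applies: the rank of the sum drops by $|W_t|$, and the vertices of $W_t$ disappear from it.
The sum ends as the empty matrix.
Hence the sets $W_t$ are pairwise disjoint and have total size $\rank A$.

Now go top-down, starting with $X_t=\emptyset$ at the root.
If $X_t$ is feasible for $C_t$, then $X_t\cup W_t$ is feasible for $M_t$ by property (i).
At most two applications of Lemma~\ref{lem:split} partition it into a set $Y_t$ that is feasible for $A_t$ and, for each child $c$, a set $X_c$ that is feasible for $C_c$.
Summing $\one_{X_t}+\one_{W_t}=\one_{Y_t}+\sum_c\one_{X_c}$ over all nodes gives $\sum_t\one_{Y_t}=\sum_t\one_{W_t}$.
As before, Lemma~\ref{lem:pairs} turns the sets $Y_t$ into a matching with $\frac12\rank A$ edges, and Lemma~\ref{lem:tutte} applies.
Each of the $O(n/k)$ nodes costs $O(k^\omega)$ time.
\end{proof}

The \emph{feedback vertex number} is the least number of vertices whose removal leaves a forest.

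\begin{corollary}\label{cor:fvs}
A maximum matching of a graph with feedback vertex number $k\ge1$ can be found in randomized $O(k^{\omega-1}n)$ time.
\end{corollary}

\begin{proof}
The graph has $O(kn)$ edges, and a feedback vertex set of size at most $4k$ can be computed in linear time~\cite{BGNR}.
Add this set to every bag of a tree decomposition of the remaining forest that has width at most one, and apply Theorem~\ref{thm:tw}.
\end{proof}

\section{Conclusion}

We derived the $O(k^{\omega-1}n)$ bound for \textsc{Maximum Matching} from two operations on skew-symmetric matrices: shrinking a matrix towards its boundary, and splitting a feasible set between two summands.
Neither depends on how the entries were chosen.
Thus any choice of the values $a_e$ that attains the maximum rank yields a maximum matching deterministically within the same bound.
We leave open whether such values can be found deterministically in $O(k^{\omega-1}n)$ time.
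In view of~\cite{LLZ,OpenAI}, it is also natural to ask whether $k^{1+o(1)}n$ time suffices for graphs of treewidth~$k$.

\end{document}
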